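\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\nep}{\nabla_{\!\ep}}
\newcommand{\hin}{h^{\rm in}}
\newcommand{\vin}{v^{\rm in}}
\newcommand{\cc}{\mathsf c}
\newcommand{\OO}{\mathcal O}
\title{\bf The viscous shallow-water limit with zero surface tension:\\ large data, large shear and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider a horizontally periodic layer of incompressible viscous fluid of depth $\ep$, with a free surface, no surface tension and a Navier condition at the bottom. Bresch and Noble derived the viscous shallow-water equations in this setting for small, well-prepared data. We remove both restrictions. The shallow-water solution may be any smooth solution without vacuum, and the initial velocity may vary across the layer by any amount $A\le C/\ep$. The depth and the mean velocity converge at the optimal rate $\ep^2A$ in every Sobolev norm, after an explicit correction of the initial mean velocity. This correction is of order one when $A\sim1/\ep$. If the shallow-water solution is global and stays bounded and away from vacuum, the Navier-Stokes solution is global and the error bound is uniform in time. For planar flows with perfect slip this gives global solutions for arbitrary smooth profiles, provided the layer is thin enough. The proof uses coordinates that are Lagrangian only in the vertical direction.

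\section{Introduction}

This paper concerns the limit of the free surface Navier-Stokes equations when the depth $\ep$ of the fluid tends to zero and the bottom friction is of order $\ep$. The expected limit is the viscous shallow-water system found formally in \cite{ODB} and \cite{GP}.

For a fixed depth, the local theory goes back to {\sc V.A. Solonnikov} \cite{So} and {\sc J.T. Beale} \cite{Be1}. Global solutions near equilibrium were obtained by {\sc J.T. Beale} \cite{Be2} with surface tension. Without surface tension we refer to {\sc Y. Guo} and {\sc I. Tice} \cite{GT}, {\sc L. Wu} \cite{Wu} and {\sc G. Gui} \cite{Gui}. These global results require small data. In a fixed domain, by contrast, thinness is known to allow large data, since the work of {\sc G. Raugel} and {\sc G.R. Sell} \cite{RS}.

There are few rigorous thin-layer limits with a viscous free surface. Films with no-slip bottom and surface tension are treated in \cite{BN1} and \cite{UI}. {\sc N. Stevenson} and {\sc I. Tice} \cite{ST} justify the present scaling for two-dimensional travelling bores on an incline, which is a steady problem. For the Cauchy problem, the closest result, and the best one known to us, is due to {\sc D. Bresch} and {\sc P. Noble} \cite[Theorem 2 and Corollary 1]{BN2}. It requires a shallow-water solution close to rest. It also requires an initial velocity that satisfies compatibility conditions and lies within $C\ep^{3/2}$, in $H^2$, of a high order ansatz. The velocity then varies by only $O(\ep^2)$ across the layer. The estimates there contain factors that grow exponentially with the length of the time interval.

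Theorem \ref{main} below improves on this in four ways.
\begin{itemize}
\item The shallow-water solution need not be small.
\item The velocity may vary by $O(1/\ep)$ across the layer, and the initial stress satisfies no compatibility condition. At this size the usual limit is false in general, and we identify the correct one.
\item The convergence rate is optimal.
\item The estimates are uniform on $[0,\infty)$. They give global Navier-Stokes solutions for large data.
\end{itemize}
On the other hand, we work only on the torus and with data that are smooth in the horizontal variables. The setting of \cite{BN2} includes the whole space and perturbations of finite regularity.

Several tools come from earlier work. Our coordinates are the isopycnal, or semi-Lagrangian, coordinates used for stratified flows in \cite{BD,Fr}. As in {\sc N. Masmoudi} and {\sc F. Rousset} \cite{MR}, we estimate the pressure from an elliptic problem and the normal derivative from a heat equation for the tangential stress. Trading growth of high norms against decay of low norms is the idea of \cite{GT}. The depth averaging is that of \cite{GP}.

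Section 2 introduces the equations and states the results. Section 3 contains the inequalities and linear problems needed in the thin domain, and local existence. Section 4 proves the main theorem, and Section 5 lists what remains open.

\section{The thin layer and its shallow-water limit}

\subsection{The two systems, and global shallow-water solutions}

Let $n\in\{1,2\}$, $d=n+1$ and $\T^n=\mathbb R^n/\mathbb Z^n$. The operators $\nabla$, $\dv$ and $\partial^\alpha$ act on the horizontal variable $x\in\T^n$. The fluid occupies $\{0<z<\ep h(t,x)\}$ and has velocity $u=(u_H,u_V)$. We use the scaling of \cite{BN2}, with time rescaled so that the Reynolds number is $1$. We fix a gravity constant $g>0$ and a friction coefficient $\gamma\ge0$. Let $q$ be the pressure minus its hydrostatic part $g(h-z/\ep)$. With $D(u)=\nabla_{x,z}u+\nabla_{x,z}u^T$ and $\sigma=D(u)-qI$, the equations are
\begin{equation}\label{NS}
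\begin{gathered}
\partial_tu+u\cdot\nabla_{x,z}u+g(\nabla h,0)=\dv_{x,z}\sigma,\qquad \dv_{x,z}u=0,\\
\sigma\vec n=0,\quad \ep(\partial_th+u_H\cdot\nabla h)=u_V\quad\text{at }z=\ep h,\\
u_V=0,\quad\partial_zu_H=\ep\gamma u_H\quad\text{at }z=0.
\end{gathered}
\end{equation}
With $\Sigma(u)=\nabla u+\nabla u^T+2(\dv u)I$, the viscous shallow-water system is
\begin{equation}\label{SW}
\begin{gathered}
\partial_th_0+\dv(h_0u_0)=0,\\
h_0(\partial_tu_0+u_0\cdot\nabla u_0+g\nabla h_0)=\dv(h_0\Sigma(u_0))-\gamma u_0.
\end{gathered}
\end{equation}
We write $|\cdot|_r$ for the $H^r(\T^n)$ norm and $h_*$ for the mean depth, which is conserved. {\it When $\gamma=0$ we always take the total horizontal momentum to be zero.} By Galilean invariance this is no restriction.

Smooth data with $h_0>0$ give a unique maximal smooth solution of \eqref{SW}. It can be continued as long as its $H^3$ norm and $1/h_0$ stay bounded; this is the classical local theory for compressible flows \cite{MN}. The next statement is not new in substance: see \cite{MN} for small data and \cite{Ha,CDNP} for global existence in one dimension. We prove it because we need decay in all norms.

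\begin{theorem}\label{thSW}
In each of the following cases the solution of \eqref{SW} is global, $\inf h_0>0$, and $(h_0-h_*,u_0)$ decays exponentially in every $H^r$:
\begin{itemize}
\item[(a)] the solution is global and bounded in $H^3$, and $\inf h_0>0$;
\item[(b)] $(h_0-h_*,u_0)$ is initially small enough in $H^3$;
\item[(c)] $n=1$ and $\gamma=0$, with arbitrary smooth data and $h_0(0)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Drop the index $0$ and put $\eta=h-h_*$. The system reads
\begin{equation}\label{SW2}
\begin{aligned}
\partial_t\eta+u\cdot\nabla\eta+h_*\dv u&=-\eta\dv u,\\
\partial_tu+g\nabla\eta-\dv\Sigma(u)+\tfrac{\gamma}{h_*}u&=-u\cdot\nabla u+\Sigma(u)\nabla\log h+\gamma\big(\tfrac1{h_*}-\tfrac1h\big)u.
\end{aligned}
\end{equation}
Let $\ell=\|(\eta,u)\|_{W^{1,\infty}}$ and $e_r=h_*|u|_r^2+g|\eta|_r^2$. Estimate the first right-hand side in $H^r$ and the second in $H^{r-1}$ by Moser's inequalities. As long as $h$ and $1/h$ are bounded, this gives
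\begin{equation}\label{SWt}
e_r'+c|\nabla u|_r^2\le C(\ell+\ell^2)e_r.
\end{equation}
By interpolation it is therefore enough to show that $\inf h>0$, that $e_0$ decays exponentially and that $\ell\in L^1\cap L^2(0,\infty)$.

In case (a), the energy $\int(h|u|^2+g\eta^2)$ dissipates $c|u|_1^2$. If $-\Delta\psi=\eta$, then
$\frac d{dt}\int hu\cdot\nabla\psi+c|\eta|_0^2\le C|u|_1^2$.
Adding a small multiple of this to the energy identity shows that $e_0$ decays exponentially. So does $\ell$, by interpolation with $H^3$. In case (b) the same argument gives $\ell\le C\delta e^{-ct}$ as long as $e_3\le\delta^2$, and \eqref{SWt} with $r=3$ closes the estimate.

In case (c) we use the effective velocity $w=u+4h_x/h$ of \cite{BrDe,Ha}. It satisfies
\begin{gather*}
w_t+uw_x+\tfrac g4hw=\tfrac g4hu,\qquad u_t+(2u-w)u_x-4u_{xx}=-gh_x=\tfrac g4(hu-hw),\\
\frac d{dt}\int\big(\tfrac12hu^2+\tfrac12hw^2+g\eta^2\big)+4\int(hu_x^2+gh_x^2)=0.
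\end{gather*}
Thus $\sqrt h$ is bounded in $H^1$. Since $\int hu=0$ and $(hu)_x=hu_x+2\sqrt h\,u(\sqrt h)_x$, the norm $\|hu\|_{L^\infty}$ is square integrable on bounded time intervals. On such intervals the maximum principle bounds $w$, then $u$, hence $(\log h)_x$ and $1/h$. Moreover
\[
\tfrac d{dt}|u_x|_0^2+4|u_{xx}|_0^2\le C\|(u,w)\|_{L^\infty}^2|u_x|_0^2+C|h_x|_0^2.
\]
So $\ell$ is square integrable on bounded intervals, and the solution is global.

Next, $|\eta|_0^2$ is integrable in time and has a bounded derivative. Hence $\eta\to0$ in $L^2$, and uniformly by the $H^1$ bound. This gives $\inf h>0$. Since $\int hu=\int hw=0$, Poincar\'e's inequality now makes the energy above decay exponentially. For small $c>0$, the product of $e^{ct}$ with each of $|u_x|_0+|h_x|_0$, $\|u\|_{L^\infty}$, $\|w\|_{L^\infty}$ and $|u_{xx}|_0$, in this order, belongs to $L^2(0,\infty)$. Hence so does $e^{ct}\ell$.
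\end{proof}

\subsection{Passage to a fixed domain and main result}

Initially the depth is $\hin>0$ and
\begin{equation}\label{data}
u_H\big(0,x,\ep\zeta\hin(x)\big)=\vin(x)+A\,V(x,\zeta),\qquad 0<\zeta<1,\qquad\int_0^1V\,d\zeta=0.
\end{equation}
The vertical velocity is determined by incompressibility and by $u_V|_{z=0}=0$.

Let $z=Z(t,x,\zeta)$ be the material surface that starts from $z=\ep\zeta\hin(x)$. From now on the unknowns are functions of $(x,\zeta)\in\Omega=\T^n\times(0,1)$, and $u=(v,u_d)$. Put
\begin{gather*}
\partial_d=\ep^{-1}\partial_\zeta,\qquad\nep=(\nabla,\partial_d),\qquad D_t=\partial_t+v\cdot\nabla,\\
H=\partial_dZ,\qquad P=\nabla Z,\qquad N=(-P,1),\qquad M=(H,P),\qquad\eta=h-h_*.
\end{gather*}
The physical gradient becomes $\nabla^Z=(\nabla,0)+H^{-1}N\partial_d$, and $D(u)$ is formed with it. One has
\begin{equation}\label{piola}
H\,\nabla^Z\!\cdot f=\dv(Hf_H)+\partial_d(N\cdot f).
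\end{equation}
System \eqref{NS} becomes
\begin{equation}\label{NSZ}
\begin{gathered}
D_tu+g(\nabla h,0)=\nabla^Z\!\cdot\sigma,\qquad H\dv v+N\cdot\partial_du=0,\qquad D_tZ=u_d,\\
\sigma N=0\ \text{ at }\zeta=1,\qquad u_d=0,\ \ \partial_dv=\ep\gamma Hv\ \text{ at }\zeta=0.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{geo}
D_tH=-H\dv v,\qquad D_tP_i=N\cdot\partial_iu,\qquad\partial_dP=\nabla H,\qquad h=\int_0^1H\,d\zeta.
\end{equation}
The depth average of $u_H$ is $\bar v=h^{-1}\int_0^1Hv\,d\zeta$.

We write $\|\cdot\|_r$ and $\|\cdot\|_{\infty,r}$ for the norms of $L^2_\zeta H^r_x$ and $L^\infty_\zeta H^r_x$. A solution is called {\it regular} if $H>0$ and, on compact time intervals and for every $r$,
\[
u\in L^2_tH^2_\zeta H^r_x\cap H^1_tL^2_\zeta H^r_x,\qquad q\in L^2_tH^1_\zeta H^r_x,\qquad Z\in H^1_tH^2_\zeta H^r_x.
\]

\medskip\noindent{\it The initial layer.} Let $\mathcal V(\tau,x,\zeta)$ solve
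\[
\partial_\tau\mathcal V=(\hin)^{-2}\partial_\zeta^2\mathcal V,\qquad\partial_\zeta\mathcal V|_{\zeta=0,1}=0,\qquad\mathcal V|_{\tau=0}=V.
\]
With $\Psi=\int_0^\zeta\mathcal V$, define
\begin{equation}\label{J}
J(\tau,x)=\frac1{2\hin}\dv\Big((\hin)^3\int_0^1\Psi\otimes\Psi\,d\zeta\Big).
\end{equation}
Since $\Psi$ solves the same heat equation with Dirichlet conditions,
\begin{equation}\label{Jp}
\partial_\tau J=-\frac1{\hin}\dv\Big(\hin\int_0^1\mathcal V\otimes\mathcal V\,d\zeta\Big).
\end{equation}

\medskip\noindent{\it Assumptions.} Fix $\beta\in(0,1]$ and positive numbers $B=(B_r)_{r\ge0}$. Let $0<T\le\infty$. We assume, for every $r$:
\begin{itemize}
\item[(A1)] $(h_0,u_0)$ solves \eqref{SW} on $[0,T)$ with $h_0(0)=\hin$, $B_0^{-1}\le h_0\le B_0$ and
$|h_0-h_*|_r+|u_0|_r\le B_r(1+t)^{-3}$;
\item[(A2)] $1\le A\le B_0/\ep$ and $\|V\|_r+\|\partial_\zeta V\|_r\le B_r$;
\item[(A3)] $|\vin-\ep^2A^2J(0)-u_0(0)|_r\le B_r\mu$, where $0\le\mu\le\ep^\beta$.
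\end{itemize}
Every smooth solution without vacuum on a compact time interval satisfies (A1) for some $B$. The solutions of Theorem \ref{thSW} satisfy it with $T=\infty$. A cosine expansion shows that, for some $c>0$ and with bounds depending only on $B$,
\begin{equation}\label{lay}
e^{c\tau}\mathcal V\in L^\infty_\tau H^1_\zeta H^r_x\cap L^2_\tau H^2_\zeta H^r_x\quad\text{for every }r.
\end{equation}

\begin{theorem}\label{main}
There is $\ep_0>0$, depending only on $g,\gamma,\beta,B$, with the following property. If $\ep\le\ep_0$ and (A1)--(A3) hold, then \eqref{NSZ} with data \eqref{data} has a unique regular solution on $[0,T)$. For every $r$ and every $t<T$,
\begin{align}
|h-h_0|_r+\big|\bar v-u_0-\ep^2A^2J(t/\ep^2)\big|_r&\le C(\ep^2A+\mu),\label{R1}\\
\big\|v-\bar v-A\mathcal V(t/\ep^2)\big\|_{\infty,r}&\le C\big(\ep Ae^{-ct/\ep^2}+\ep^2(1+t)^{-3}\big),\label{R2}\\
\|u_d\|_{\infty,r}&\le C\big(\ep Ae^{-ct/\ep^2}+\ep(1+t)^{-3}\big).\label{R3}
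\end{align}
The constants $C,c>0$ depend only on $r,g,\gamma,\beta,B$, and in particular not on $T$. If $T=\infty$, then $|h-h_*|_r+\|u\|_r$ decays faster than any power of $t$.
\end{theorem}

\begin{corollary}\label{cor}
Fix smooth $\hin>0$, $\vin$ and $V$, and let $A=\ep^{-a}$ with $0\le a\le1$. Let $(h_0,u_0)$ be the maximal solution of \eqref{SW} with data $(\hin,\vin)$ if $a<1$, and $(\hin,\vin-J(0))$ if $a=1$. Let $T$ be smaller than its lifespan. For $\ep$ small enough, \eqref{NS} has a regular solution on $[0,T)$, and
\[
\sup_x|h-h_0|+\sup_{x,z}|u_H-u_0|\le C\ep^{-a}e^{-ct/\ep^2}+C\begin{cases}\ep^{2-2a}&\text{if }a<1,\\ \ep&\text{if }a=1.\end{cases}
\]
One may take $T=\infty$ in the three cases of Theorem \ref{thSW}. In particular, if $n=1$ and $\gamma=0$, the Navier-Stokes solution is global for every choice of $\hin,\vin,V$, once $\ep$ is small.
\end{corollary}

This is Theorem \ref{main} with $\mu=\ep^{2-2a}$ if $a<1$ and $\mu=0$ if $a=1$.

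\medskip\noindent{\bf Remark} (large three-dimensional solutions). Let $n=2$ and $a<1$. The corollary gives global solutions for every shear profile $V(x_1,x_2,\zeta)$ when $(\hin-h_*,\vin)$ is small. It also does so when $\gamma=0$ and $(\hin,\vin)$ is a planar flow of any size.

\medskip\noindent{\bf Remark} (optimality). If $a=1$ and $J(0)\ne0$, the limit is not the shallow-water solution issued from the initial depth average. So the range $a<1$ is optimal for the uncorrected limit.

The rate $\ep^2A$ in \eqref{R1} is attained for every $A$. Take $\gamma>0$, $\hin=1$, $\vin=0$ and $V=\cos(\pi\zeta)e_1$. Then $J=0$, $u_0=0$, $\mu=0$ and $\partial_t\bar v=-\gamma v|_{\zeta=0}$. By \eqref{R1} and \eqref{R2},
\[
\bar v(\ep^2)=-\gamma\pi^{-2}(1-e^{-\pi^2})\,\ep^2A\,e_1+O(\ep^3A).
\]

\section{Linear problems in the thin domain}

In Sections 3.1 and 3.2 we assume
\begin{equation}\label{G}
H\ge1/L,\qquad\|M\|_{\infty,3}+\|\partial_dH\|_{\infty,2}+\ep\|u\|_3\le L,
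\end{equation}
and $\ep\le\ep_0(L)$. Then $\nep M$ is bounded pointwise, and $P=\ep\int_0^\zeta\nabla H=O(\ep)$. Constants in $\lesssim$ may depend on $L$ and on the number of derivatives, but never on $\ep$. The threshold $\ep_0$ does not depend on the number of derivatives. The letter $\cc$ stands for any smooth tensor-valued function of $M$ and $\zeta$. For an integer $s\ge4$ we set
\[
G=1+\|M\|_s+\|\partial_dH\|_{s-1},\qquad b=\|u\|_{\infty,3}+\|\nep u\|_{\infty,3}+|\eta|_4.
\]

\subsection{Anisotropic inequalities}

\subsubsection{Products and commutators}

We constantly use $\|f\|_{\infty,r}\le\|f\|_r+\ep\|\partial_df\|_r$. The first term can be omitted if $f$ vanishes at $\zeta=0$ or at $\zeta=1$. In particular $\|M\|_{\infty,s-1}\lesssim G$. Moser's inequalities on $\T^n$, applied for each $\zeta$, give the following.

\begin{lemma}\label{prod}
For $1\le|\alpha|\le r\le s$,
\[
\|\cc f\|_r\lesssim\|f\|_r+G\|f\|_{\infty,2},\qquad\|[\partial^\alpha,\cc]f\|_0\lesssim\|f\|_{r-1}+G\|f\|_{\infty,2}.
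\]
If $r\le s-1$, one may replace $\|f\|_{\infty,2}$ by $\|f\|_2$. The terms containing $G$ may be dropped if the constants are allowed to depend on $\|M\|_{\infty,\max(r,3)}$.
\end{lemma}

\subsubsection{Korn's inequality}

The next proposition extends the thin-domain inequality of \cite{BN2} to layers that are far from flat.

\begin{proposition}\label{korn}
If $U\in H^1(\Omega)^d$ and $U_d|_{\zeta=0}=0$, then $\|\nep U\|_0\lesssim\|D(U)\|_0$.
\end{proposition}

\begin{proof}
Divide $\T^n$ into cubes $\mathcal Q$ whose side is comparable to $\ep$. On $\mathcal Q\times(0,1)$ we have $H=H_{\mathcal Q}+O(\ep)$ for a constant $H_{\mathcal Q}$. So $\nabla^Z$ equals the Euclidean gradient of the box $\mathcal Q\times(0,\ep H_{\mathcal Q})$, up to $O(\ep)\nep$. These boxes have bounded aspect ratios.

A rigid motion tangent to the bottom is horizontal and independent of $z$. Korn's inequality on each box, modulo such motions, therefore gives after summation
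\[
\|\partial_dU\|_0+\|\nabla U_d\|_0\lesssim\|D(U)\|_0+\ep\|\nep U\|_0.
\]
For each $\zeta$, periodicity gives $|\nabla U_H|_0\le|\nabla U_H+\nabla U_H^T|_0$. The last matrix is the horizontal block of $D(U)$, up to $O(\ep|\partial_dU|)$. It remains to absorb the $O(\ep)$ terms.
\end{proof}

\subsection{The pressure and the tangential stress}

Let $u$ be a regular solution and let $\mathbf t_i=(e_i,P_i)$, $1\le i\le n$, be the tangent vectors. Using the divergence condition, the components of $\sigma N$ are given by
\begin{align}
S_i&:=\mathbf t_i\cdot\sigma N=\frac{|N|^2}H\,\mathbf t_i\cdot\partial_du+N\cdot\partial_iu-\mathbf t_i\cdot(P\cdot\nabla)u,\label{S}\\
\Pi&:=-|N|^{-2}N\cdot\sigma N=q+2\dv v+2|N|^{-2}N\cdot(P\cdot\nabla)u.\label{Pi}
\end{align}
Both vanish at $\zeta=1$. With $\chi=\ep\gamma(1-\zeta)v$, the difference $S-\chi$ vanishes at both ends. Since $N\cdot\partial_du=-H\dv v$, formula \eqref{S} can be inverted:
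\begin{equation}\label{inv}
\partial_du=\cc S+\cc\nabla u.
\end{equation}

\begin{proposition}\label{pres}
(i) For $r\ge2$ one has $\|\nep\Pi\|_r\lesssim\|\nep u\|_{r+1}+|\eta|_{r+1}$, with a constant depending also on $\|M\|_{\infty,r+1}+\ep\|u\|_{r+1}$. In particular $\|\sigma\|_{\infty,2}\lesssim b$.

(ii) For $3\le r\le s$, with no such dependence,
\[
\|q\|_r+\|\sigma\|_r\lesssim\|\nep u\|_r+|\eta|_r+bG+\ep b\|u\|_s.
\]
\end{proposition}

\begin{proof}
Put $p=q+g\eta$ and $Q=\operatorname{tr}\big((\nabla^Zu)^2\big)$. In the physical domain, multiply the momentum equation by the gradient of a function $\psi$ that vanishes on the free surface. The acceleration has divergence $Q$ and is tangent to the bottom. Write $\Delta u_j=\sum_k\partial_k(\partial_ku_j-\partial_ju_k)$. By antisymmetry this term contributes only boundary integrals, and the one on the free surface vanishes because the gradient of $\psi$ is normal there. We obtain
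\begin{equation}\label{ell}
\int_\Omega H\,\nabla^Zp\cdot\nabla^Z\psi=\int_\Omega HQ\psi+\gamma\int_{\zeta=0}\psi\dv v.
\end{equation}
The part of $Q$ that is quadratic in $\partial_du$ equals $(N\cdot\partial_du/H)^2=(\dv v)^2$. Hence $Q=\cc\,\nabla u\,\nep u$.

The left side of \eqref{ell} is $\int\mathsf a\nep p\cdot\nep\psi$, where $\mathsf a(M)$ is uniformly positive. Take $\psi=\partial^{2\alpha}\Pi$ with $|\alpha|\le r$, and use $\|\partial^\alpha\Pi\|_{\infty,0}\le\ep\|\partial_d\partial^\alpha\Pi\|_0$. This gives
\begin{multline*}
\|\nep\Pi\|_r\lesssim\sum_{|\alpha|\le r}\|[\partial^\alpha,\mathsf a]\nep\Pi\|_0+\|\mathsf a\nep(\Pi-p)\|_r\\
+\ep\|HQ\|_{L^1_\zeta H^r_x}+\|\nep u\|_{r+1}.
\end{multline*}
The coefficients in \eqref{Pi} depend only on $P$, and $\partial_dP=\nabla H$. Therefore
\[
\nep(\Pi-p)=\cc\nabla\nep u+\cc\nabla M\nabla u-g(\nabla\eta,0).
\]
Lemma \ref{prod} and induction on $r$ give (i). The case $r=2$ needs only \eqref{G}, and gives $\|\nep\Pi\|_2\lesssim b$ and $\|\sigma\|_{\infty,2}\lesssim b$.

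For $r\le s-1$, the first term on the right is then $\lesssim\|\nep\Pi\|_{r-1}+bG$. The second is $\lesssim\|\nep u\|_{r+1}+|\eta|_{r+1}+bG$. The third is
\[
\lesssim\ep\|u\|_3\big(\|\nep u\|_r+bG\big)+\ep b\|u\|_{r+1}.
\]
Induction and $\|\Pi\|_{r+1}\lesssim\|\nep\Pi\|_r$ give (ii).
\end{proof}

In the next proposition a loss of horizontal derivatives is harmless. The symbol $r'$ denotes an integer that depends only on $r$ and may increase from line to line. Constants at level $r$ may depend on $\|M\|_{H^1_\zeta H^{r'}_x}+\ep\|u\|_{r'}$. Put
\[
X_r=\|u\|_r+\|\nep u\|_r+|\eta|_r,\qquad\mathcal L=\frac{|N|^2}H\,\partial_d\,\frac1H\,\partial_d.
\]
We write $f\in\OO$ if $\|f\|_r\lesssim X_{r'}$ at each time and for every $r$. By Proposition \ref{pres}(i), $\sigma$ and $\nep q$ belong to $\OO$.

\begin{proposition}\label{heat}
One has $(\partial_t-\mathcal L)(S-\chi)\in\partial_d\OO$. Moreover, if $Y|_{\zeta=0,1}=0$ and $(\partial_t-\mathcal L)Y=\partial_df$, then
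\begin{multline}\label{conv}
\|Y(t)\|_r^2+\int_0^te^{-c(t-t')/\ep^2}\|\partial_dY\|_r^2\,dt'\\
\lesssim e^{-ct/\ep^2}\|Y(0)\|_r^2+\int_0^te^{-c(t-t')/\ep^2}\|f\|_r^2\,dt'.
\end{multline}
\end{proposition}

\begin{proof}
We use the identities
\begin{equation}\label{mod}
\mathsf a\,\partial_df=\partial_d\Big(\mathsf af-\int_0^\zeta f\,\partial_\zeta\mathsf a\Big),\qquad f=\partial_d\int_0^\zeta\ep f.
\end{equation}
They show that $\partial_d\OO$ is stable under multiplication by $\cc$ and by its horizontal derivatives. They also show that it contains $\OO$, $u\,\OO$ and $\nabla u\,\OO$. It is clearly stable under $\nabla$.

By \eqref{piola}, $D_tu\in H^{-1}\partial_d(\sigma N)+\OO$. Since $\partial_d\mathbf t_i=(0,\partial_iH)$, it follows that
\[
D_tu\in\partial_d\OO,\qquad\mathbf t_i\cdot D_tu\in H^{-1}\partial_dS_i+\OO.
\]
Apply $D_t$ to \eqref{S}, using $D_tM=\cc\nabla u$ and $[D_t,\partial_j]=-\partial_jv\cdot\nabla$. We get
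\[
D_tS_i=\frac{|N|^2}H\Big(\partial_d(\mathbf t_i\cdot D_tu)-\partial_iH\,D_tu_d\Big)+\cc\nabla D_tu+\cc\,\nabla u\,\nep u\in\mathcal LS_i+\partial_d\OO.
\]
The terms $v\cdot\nabla S$, $\partial_t\chi$ and $\mathcal L\chi$ also lie in $\partial_d\OO$. This proves the first claim.

For \eqref{conv}, note that $\partial_dM$ is bounded and $\|Y\|_0\le\ep\|\partial_dY\|_0$. Hence $-\int Y\cdot\mathcal LY\ge c\|\partial_dY\|_0^2$ when $\ep\le\ep_0(L)$. By \eqref{mod}, $[\partial^\alpha,\mathcal L]Y=\partial_df_\alpha$ with $\|f_\alpha\|_0\lesssim\|\partial_dY\|_{|\alpha|-1}$. Sum the energy inequalities for $\partial^\alpha Y$, $|\alpha|\le r$, with weights that decrease fast enough in $|\alpha|$. For the resulting equivalent norm,
\[
\tfrac d{dt}\|Y\|_r^2+c\ep^{-2}\|Y\|_r^2+c\|\partial_dY\|_r^2\lesssim\|f\|_r^2,
\]
and \eqref{conv} follows.
\end{proof}

\subsection{The Stokes problem and local well-posedness}

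Here $\ep$ is fixed and constants may depend on it. The argument is that of \cite{So,Be1}, adapted to the slip condition and to our class of solutions. We use the regularity theorem for the stationary Stokes system in a smooth domain, with a stress condition on one boundary component and a slip condition on the other \cite{ADN,SS}. It states that a weak solution with force in $L^2$ and prescribed stresses in $H^{1/2}$ belongs to $H^2\times H^1$, with the corresponding estimate.

\begin{proposition}\label{loc}
Let $Z^0\in H^2_\zeta H^r_x$ and $u^0\in H^1_\zeta H^r_x$ for every $r$. Assume that $\inf\partial_\zeta Z^0>0$, that $Z^0=u_d^0=0$ at $\zeta=0$, and that the divergence condition holds. Then \eqref{NSZ} has a unique regular solution with these data on some time interval.
\end{proposition}

\begin{proof}
Use fully Lagrangian variables $(y,\zeta)$, with $\Phi^0=(y,Z^0)$, $\Phi=\Phi^0+\int_0^tu$ and $F=\nabla_{y,\zeta}\Phi$. The unknowns $u$ and $p=q+gh$ solve
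\[
\partial_tu-\Delta_Fu+\nabla_Fp=0,\qquad\dv_{y,\zeta}\big((\cof F)^Tu\big)=0,
\]
where the index $F$ denotes the transformed operators. The boundary conditions are the tangential stress conditions on both sides, $u_d=0$ at the bottom, and $p-\vec n\cdot D_F(u)\vec n=g\Phi_d/\ep$ on top. Freeze $F=F^0$, drop the gravity term, and call $\mathsf L$ the resulting linear operator, initial trace included.

{\it The linear problem.} Composition with $\Phi^0$ preserves $H^1$ and $H^2$. It turns $\mathsf L$ into the Stokes system in the smooth domain $\Phi^0(\Omega)$. On the time interval $(0,1)$, we claim that $\mathsf L$ is an isomorphism from
\[
u\in L^2H^2\cap H^1L^2,\qquad u_d|_{\rm bottom}=0,\qquad p\in L^2H^1
\]
onto the following data:
\begin{itemize}
\item a force in $L^2L^2$;
\item a divergence in $L^2H^1\cap H^1\mathcal H'$, where $\mathcal H$ is the space of $H^1$ functions vanishing on top;
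\item tangential stresses in $L^2H^{1/2}\cap H^{1/4}L^2$, and a normal stress in $L^2H^{1/2}$;
\item an initial velocity in $H^1$, tangent to the bottom, with the prescribed divergence.
\end{itemize}
Boundedness is the parabolic trace theorem, and injectivity follows from the energy identity.

To solve, subtract a gradient $\nabla_{x,z}\psi$, where $\Delta\psi$ is the prescribed divergence, $\psi=0$ on top and $\partial_z\psi=0$ at the bottom. Then absorb the normal stress into $p$. The initial velocity now lies in the form domain of the self-adjoint Stokes operator, so the spectral theorem handles it and the force. Extend the tangential stress $f$ by zero to $t<0$, which is bounded on $H^{1/4}$, and take the Laplace transform in time. For $\operatorname{Re}\xi=1$, the Lax-Milgram lemma, Korn's inequality and the trace inequality give a solution with
\[
|\xi|\,\|\hat u\|_{L^2}^2+\|\hat u\|_{H^1}^2\lesssim|\hat f|_0\,\|\hat u\|_{L^2}^{1/2}\|\hat u\|_{H^1}^{1/2}.
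\]
Hence $|\xi|\,\|\hat u\|_{L^2}\lesssim|\xi|^{1/4}|\hat f|_0$. In both cases $\partial_tu\in L^2L^2$, and stationary regularity proves the claim.

The commutators of $\mathsf L$ with $\partial_y$ are bounded between the same spaces. By difference quotients, $\mathsf L$ remains an isomorphism when two $y$-derivatives are added to all the norms. Call $\mathbb E$ the resulting solution space. On $(0,t_0)$ we use restriction norms.

{\it The nonlinear problem.} The space $\mathcal A=\{f:\partial_y^\alpha f\in H^1(\Omega),\ |\alpha|\le2\}$ is an algebra, and it multiplies $L^2_\zeta H^2_y$. For $(u,p)$ in a ball of $\mathbb E$, the matrix $F-F^0$ is bounded in $H^1(0,t_0;\mathcal A)$ and vanishes at $t=0$. So it is $O(t_0^{1/6})$ in $C^{1/3}([0,t_0];\mathcal A)$, and $C^{1/3}$ multiplies $H^{1/4}$ in time.

Apart from gravity, the difference between the full system and $\mathsf L$ is linear in $(u,p)$. Its coefficients are smooth functions of $F$ vanishing at $F^0$ and, in the force, first derivatives of such functions. The divergence term is
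\[
\dv_{y,\zeta}\big((\cof F-\cof F^0)^Tu\big)=(\cof F-\cof F^0):\nabla_{y,\zeta}u.
\]
Its time derivative contains the extra flux $(\partial_t\cof F)^Tu$. This is bounded in $L^\infty_tL^2_\zeta H^2_y$, so it is $O(t_0^{1/2})$ in $L^2_t$. The gravity term is a fixed datum plus a time integral of $u_d$. The perturbation therefore has Lipschitz constant $O(t_0^{1/6})$, and the contraction principle gives a unique solution in $\mathbb E$.

Difference quotients in $y$ solve a linear system which is an equally small perturbation of $\mathsf L$. Its right-hand side involves only the data and derivatives already estimated. By induction, all $y$-derivatives of $(u,p)$ belong to $\mathbb E$ on the same interval.

Finally, for each $\zeta$ the horizontal part of $\Phi$ is a diffeomorphism of $\T^n$, and it belongs to $H^1_tH^2_\zeta H^r_y$ for every $r$. Composition with it, or with its inverse, preserves the regular class. This gives existence and uniqueness for \eqref{NSZ}.
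\end{proof}

\section{Well-posedness and convergence for the full system}

We prove Theorem \ref{main} by a continuity argument. Introduce
\[
\lambda(t)=(1+t)^{-2}+\ep^{-2}(1+t/\ep^2)^{-2},\qquad\Gamma_r(t)=\sup_{t'\le t}\,(1+t')^3\big(|\eta|_r+|\bar v|_r\big)(t').
\]
The weight $\lambda$ is decreasing, $\lambda\le2\ep^{-2}$ and $\int_0^\infty\lambda=2$. For an absolute integer $k$, fixed in Step 6, let
\[
\mathcal B(t)=\Gamma_k(t)+\sup_{[0,t]}\ep\|u\|_3+\int_0^t\frac{(1+t')\,b^2}{\lambda}\,dt'.
\]
{\it We assume that a regular solution satisfies $\mathcal B\le K$ on $[0,T_1)$, with $T_1\le T$.} We shall show that $\mathcal B\le K_0$ there when $\ep\le\ep_0(K)$, with $K_0$ independent of $K$. Constants in $\lesssim$ may depend on $K$, but not on $T_1$.

\medskip\noindent{\it Step 1: Estimates of the coordinates.}
The assumption gives
\begin{equation}\label{intb}
\int b\lesssim1,\qquad\int b^2\lesssim\ep^{-2}.
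\end{equation}
Differentiating \eqref{geo}, we find
\[
D_t\partial_dH=-\partial_dv\cdot\nabla H-\partial_dH\dv v-H\dv\partial_dv,\qquad\partial_dH|_{t=0}=0.
\]
For each $\zeta$, apply the transport estimate in $H^3$ to \eqref{geo} and in $H^2$ to this equation. Use also $D_t\log H=-\dv v$. By \eqref{intb}, condition \eqref{G} holds with $L=L(K)$. The same equations at levels $s$ and $s-1$, with Moser's inequalities, give
\begin{equation}\label{Gp}
G'\lesssim bG+\|\nep u\|_s.
\end{equation}

\medskip\noindent{\it Step 2: Growth of horizontal derivatives.}
Let $E_0=\int_\Omega H|u|^2+g|\eta|_0^2$. The energy identity is
\begin{equation}\label{en}
E_0'+\int_\Omega H|D(u)|^2+2\gamma\int_{\zeta=0}|v|^2=0.
\end{equation}
By Proposition \ref{korn} and Poincar\'e's inequality, the dissipation controls $\|u\|_0^2+\|\nep u\|_0^2$. When $\gamma=0$ we use here that the conserved momentum $\int Hv$ is zero.

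Fix $s\ge4$ and set
\begin{gather*}
E=E_0+\sum_{|\alpha|=s}\Big(\int_\Omega H|\partial^\alpha u|^2+g|\partial^\alpha\eta|_0^2\Big)\simeq\|u\|_s^2+|\eta|_s^2,\\
R=\|\nep u\|_{s-1}+|\eta|_{s-1}+bG+\ep b\|u\|_s.
\end{gather*}
Note that $\|u\|_s\lesssim R$. Put $W_i=\sigma e_i$ for $i\le n$, and $W_d=H^{-1}(\sigma N-(\chi,0))$. Then $W_d=0$ on top, and its horizontal part vanishes at the bottom. By \eqref{piola},
\[
D_tu+g(\nabla h,0)=\sum_{j\le d}\partial_jW_j+f,\qquad f=H^{-1}\Big(\sum_{j\le d}W_j\,\partial_jH+(\partial_d\chi,0)\Big).
\]
Lemma \ref{prod} and Proposition \ref{pres} give
\[
\|\sigma\|_{s-1}+\|f\|_{s-1}\lesssim R,\qquad\|W\|_s+\|q\|_s\lesssim\|\nep u\|_s+|\eta|_s+R.
\]
Let $|\alpha|=s$ and $U=\partial^\alpha u$. Commuting $\partial^\alpha$ with the divergence condition gives
\begin{equation}\label{divU}
\|U\|_0+\|\nabla^Z\!\cdot U\|_0\lesssim\|\nep u\|_{s-1}+bG.
\end{equation}
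We apply $\partial^\alpha$ to the momentum equation, multiply by $HU$ and integrate. There are four kinds of terms.

{\it Inertia.} Since $\partial_tH+\dv(Hv)=0$, this term equals $\frac12\frac d{dt}\int H|U|^2+O(bE)$.

{\it The term $f$.} After one horizontal integration by parts it is $O(\|\nep u\|_sR)$.

{\it Stress.} Integration by parts produces no boundary term and gives
\[
-\sum_j\int H\,\partial_jU\cdot\partial^\alpha W_j-\sum_j\int\partial_jH\;U\cdot\partial^\alpha W_j.
\]
The second sum is $O(\|U\|_0\|W\|_s)$. Up to errors $O(R)$ in $L^2$, we have $\partial^\alpha W_d=H^{-1}(\partial^\alpha\sigma)N$ and $\partial^\alpha\sigma=D(U)-\partial^\alpha q\,I$. So the first sum equals
\[
-\frac12\int H|D(U)|^2+\int H\,\partial^\alpha q\;\nabla^Z\!\cdot U+O(\|\nep u\|_sR).
\]

{\it Gravity.} By \eqref{piola},
\[
\int_\Omega H\nabla\partial^\alpha\eta\cdot U_H=-\int_\Omega H\,\partial^\alpha\eta\;\nabla^Z\!\cdot U+\frac1\ep\int_{\zeta=1}\partial^\alpha\eta\;N\cdot U.
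\]
At $\zeta=1$ we have $u_d=\ep D_t\eta$ and $P=\ep\nabla\eta$. Hence
\[
\ep^{-1}N\cdot U=D_t\partial^\alpha\eta+\big([\partial^\alpha,v\cdot\nabla]\eta-\partial^\alpha v\cdot\nabla\eta\big).
\]
The bracket is $\lesssim b(|\eta|_s+\|u\|_s+\ep\|\nep u\|_s)$ in $L^2(\T^n)$. So the boundary integral is $\frac12\frac d{dt}|\partial^\alpha\eta|_0^2+O(bE+\|\nep u\|_sR+\ep bE^{1/2}\|\nep u\|_s)$.

We sum over $\alpha$, add \eqref{en}, and use \eqref{divU}, Proposition \ref{korn} and Young's inequality:
\begin{equation}\label{top}
E'+c\|\nep u\|_s^2\lesssim R^2+|\eta|_s\big(\|\nep u\|_{s-1}+bG\big)+(b+\ep^2b^2)E.
\end{equation}
The lower order terms have coefficients that do not decay in time, so we allow polynomial growth. We use
\[
C|\eta|_s\big(\|\nep u\|_{s-1}+bG\big)\le\frac E{2(1+t)}+C'(1+t)\big(\|\nep u\|_{s-1}^2+b^2G^2\big).
\]
We also use $\|f\|_{s-1}^2\le\delta\|f\|_s^2+\delta^{1-s}\|f\|_0^2$ for $f=\nep u$ and $f=\eta$, with $\delta$ a small multiple of $(1+t)^{-1}$.

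Let $\mathcal E=E+\lambda G^2$. Since $\lambda'\le0$, \eqref{Gp} gives $(\lambda G^2)'\le\frac c4\|\nep u\|_s^2+C(b+\lambda)\mathcal E$. Also $b+\ep^2b^2\lesssim\lambda+b^2/\lambda$. Altogether, with a smaller $c$,
\[
\mathcal E'+c\|\nep u\|_s^2\le\Big(\frac1{1+t}+C\lambda+C\frac{(1+t)b^2}\lambda\Big)\mathcal E+C(1+t)^sb^2.
\]
We have $\mathcal E(0)\lesssim A^2+\ep^{-2}\lesssim\ep^{-2}$. Gronwall's lemma and \eqref{intb} give, for every $s\ge4$,
\begin{equation}\label{grow}
\|u\|_s^2+|\eta|_s^2+\int_0^t\|\nep u\|_s^2\lesssim\ep^{-2}(1+t)^s.
\end{equation}

\medskip\noindent{\it Step 3: Decay.}
Let $\Lambda=(1-\Delta)^{1/2}$. Let $\psi$ solve $\nep\cdot\nep\psi=0$ in $\Omega$, with $\partial_d\psi=0$ at $\zeta=0$ and $\partial_d\psi=\ep\Lambda^{-1}\eta$ at $\zeta=1$. For a frequency $\xi\ne0$,
\[
\hat\psi=\ep\,\widehat{\Lambda^{-1}\eta}\;\frac{\cosh(\ep|\xi|\zeta)}{|\xi|\sinh(\ep|\xi|)}.
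\]
From this formula and $\partial_t\eta=-\dv(h\bar v)$ we get
\[
\|\nep\psi\|_0+\|\nep^2\psi\|_0\lesssim|\eta|_{-1/2},\qquad\|\partial_t\nep\psi\|_0\lesssim\|u\|_0.
\]
Define the vector field $\phi$ by $H\phi_H=\nabla\psi$ and $N\cdot\phi=\partial_d\psi$. By \eqref{piola} it is divergence free, and it is tangent to the bottom. By \eqref{G} and \eqref{geo},
\[
\|\phi\|_0+\|\nep\phi\|_0\lesssim|\eta|_{-1/2},\qquad\|D_t\phi\|_0\lesssim\|u\|_0+b|\eta|_0.
\]
Multiply the momentum equation by $H\phi$. The pressure drops out, and
\[
\frac d{dt}\int Hu\cdot\phi+g|\eta|_{-1/2}^2\lesssim\|u\|_0^2+\big(\|u\|_0+\|\nep u\|_0\big)|\eta|_{-1/2}+bE_0.
\]
For a small constant $\delta$, the quantity $\tilde E=E_0+\delta\int Hu\cdot\phi$ is thus equivalent to $E_0$, and
\[
\tilde E'+c\big(\|u\|_0^2+|\eta|_{-1/2}^2\big)\lesssim b\tilde E.
\]
For $\kappa\ge1$ we have $|\eta|_0^2\le\kappa|\eta|_{-1/2}^2+\kappa^{-2s}|\eta|_s^2$. With \eqref{grow} this gives
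\[
\tilde E'+c_1\kappa^{-1}\tilde E\lesssim b\tilde E+\kappa^{-2s-1}\ep^{-2}(1+t)^s.
\]
Choose $\kappa=1+c_1t/(s+1)$. Then $(\kappa^{s+1}\tilde E)'\lesssim b\,\kappa^{s+1}\tilde E+\ep^{-2}$. Using \eqref{en} as well, we obtain
\[
E_0(t)+\int_t^{T_1}\|\nep u\|_0^2\lesssim\ep^{-2}(1+t)^{-s}.
\]
Interpolate with \eqref{grow}, on dyadic time intervals for the integral. At level $r$ the resulting factor is $(1+t)^{2r-s}$. Since $s$ is arbitrary, for all $r$ and $m$,
\begin{equation}\label{dec}
(1+t)^m\big(\|u\|_r+|\eta|_r\big)+\Big(\int_0^{T_1}(1+t)^{2m}\|\nep u\|_r^2\,dt\Big)^{1/2}\lesssim\ep^{-1}.
\end{equation}

Now \eqref{Gp} gives $G\lesssim\ep^{-1}$ for every $s$, uniformly in time. Since $\|\partial_dH\|_0\lesssim1$, interpolation gives $\|\partial_dH\|_r\lesssim\ep^{-1/2}$. Hence, for all $r$ and $m$,
\begin{equation}\label{crude}
\|\partial_\zeta H\|_r+\|H-h\|_{\infty,r}\lesssim\ep^{1/2},\qquad|\eta|_r+|\bar v|_r\lesssim\ep^{-3}(1+t)^{-m}.
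\end{equation}
The second bound comes from $\bar v=h^{-1}\int Hv$, where each of the three factors costs $\ep^{-1}$.

\medskip\noindent{\it Step 4: The vertical profile.}
In Steps 4 and 5, constants at level $r$ may also depend on $\Gamma_{r'}(T_1)$, and $c>0$ may decrease from line to line. By \eqref{dec} and \eqref{crude},
\[
\|M\|_{H^1_\zeta H^r_x}+\ep\|u\|_r\lesssim1,\qquad\|P\|_{H^1_\zeta H^r_x}\lesssim\ep.
\]
So Proposition \ref{heat} applies. Integrating $\partial_tH=-\dv(Hv)$ and using \eqref{dec}, we also find
\begin{equation}\label{Hin}
\|H-\hin\|_{H^1_\zeta H^r_x}\lesssim t/\ep+\sqrt t\lesssim\ep(1+t/\ep^2).
\end{equation}

Put $v^\sharp=A\mathcal V(t/\ep^2)$, $S^\sharp=\partial_dv^\sharp/\hin$ and $Y=S-\chi-S^\sharp$. Then $Y$ vanishes at both ends, and $\|Y(0)\|_r\lesssim\ep A$ by \eqref{S}. Since $\partial_tS^\sharp=(\hin)^{-2}\partial_d^2S^\sharp$, Proposition \ref{heat}, \eqref{mod} and \eqref{Hin} give
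\[
(\partial_t-\mathcal L)Y=\partial_df,\qquad\|f\|_r\lesssim X_{r'}+\ep(1+t/\ep^2)\|\partial_dS^\sharp\|_r.
\]
Let $I_r(t)$ be the left side of \eqref{conv}. By \eqref{lay},
\begin{equation}\label{I}
I_r(t)\lesssim A^2e^{-ct/\ep^2}+\int_0^te^{-c(t-t')/\ep^2}X_{r'}^2\,dt'.
\end{equation}
On the other hand, \eqref{inv} and Poincar\'e's inequality in $\zeta$ give
\begin{equation}\label{X}
X_r\lesssim|\eta|_r+\|u\|_{r+1}+\|S^\sharp\|_r+I_r^{1/2},\qquad\|u\|_{\infty,r}\lesssim|\bar v|_r+\ep X_r.
\end{equation}

We now iterate these inequalities. Define
\[
\omega(t)=A\ep^{-1}e^{-ct/\ep^2}+(1+t)^{-3},
\]
so that $\|S^\sharp\|_r\lesssim\omega$. First insert \eqref{dec} in \eqref{I} and \eqref{X}. This gives $X_r\lesssim\omega+\ep^{-1}(1+t)^{-3}$ for every $r$. With this pointwise bound, the time integral in \eqref{I} gains a factor $\ep^2$. Hence $I_r^{1/2}+\|u\|_{\infty,r}\lesssim\ep\omega+(1+t)^{-3}$, and then $X_r\lesssim\omega$. A last use of \eqref{I} yields
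\begin{equation}\label{fine}
X_r\lesssim\omega,\qquad I_r^{1/2}\lesssim\ep\omega,\qquad\|u\|_{\infty,r}\lesssim\ep\omega+(1+t)^{-3}.
\end{equation}

Since $P=O(\ep)$ and $\|u_d\|_{\infty,r}\le\ep X_r$, formula \eqref{S} shows that $\partial_dv-HS\in\ep\OO$. Therefore
\[
\partial_\zeta(v-v^\sharp)\in\ep(H-\hin)S^\sharp+\ep HY+\ep^2\OO.
\]
Moreover $\int_0^1H(v-\bar v-v^\sharp)\,d\zeta=-\int_0^1(H-\hin)v^\sharp\,d\zeta$. With \eqref{Hin} and \eqref{fine} we conclude that
\begin{equation}\label{prof}
\|v-\bar v-v^\sharp\|_{H^1_\zeta H^r_x}\lesssim\ep^2\omega.
\end{equation}
This is \eqref{R2}. Estimate \eqref{R3} follows from \eqref{fine} and $\partial_du_d=P\cdot\partial_dv-H\dv v$.

\medskip\noindent{\it Step 5: Comparison with the shallow-water solution.}
Let
\[
\varrho(t)=Ae^{-ct/\ep^2}+\ep^2(1+t)^{-3},\qquad\text{so that}\qquad\int_0^\infty\varrho\lesssim\ep^2A.
\]
In this step $O(\varrho)$ refers to the norms $\|\cdot\|_r$ or $|\cdot|_r$, for every $r$. Because $\ep A\le B_0$, we have $\ep^2\omega+\ep^3\omega^2\lesssim\varrho$. By \eqref{prof}, both $v-\bar v$ and $\partial_\zeta v$ are $O(\varrho)$.

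We first compute the pressure. The strong form of \eqref{ell} is
\[
\partial_d(N\cdot\nabla^Zp)=-\dv\big(H(\nabla^Zp)_H\big)-HQ,\qquad N\cdot\nabla^Zp\,|_{\zeta=0}=-\ep\gamma\dv v.
\]
Here $N\cdot\nabla^Zp=|N|^2H^{-1}\partial_dq-P\cdot\nabla p$ and $\nep p\in\OO$. Integrating in $\zeta$ and using \eqref{fine}, we get
\[
\|\partial_\zeta q\|_r\lesssim\ep^2\big(1+\|u\|_{r'}\big)X_{r'}\lesssim\varrho.
\]
At $\zeta=1$, \eqref{Pi} gives $q=-2\dv v+O(\ep^2\omega)$. Thus $q=-2\dv\bar v+O(\varrho)$ throughout $\Omega$. The horizontal block of $\sigma$ is therefore
\[
\sigma_{HH}=\nabla v+\nabla v^T-\frac{P\otimes\partial_\zeta v+\partial_\zeta v\otimes P}{\ep H}-qI=\Sigma(\bar v)+O(\varrho).
\]

Multiply the horizontal momentum equation by $H$ and integrate in $\zeta$. With $v'=v-\bar v$, we obtain the exact equations $\partial_th+\dv(h\bar v)=0$ and
\[
h(\partial_t\bar v+\bar v\cdot\nabla\bar v+g\nabla h)=\dv\int_0^1H(\sigma_{HH}-v'\otimes v')\,d\zeta-\gamma v|_{\zeta=0}.
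\]
By \eqref{Hin} and \eqref{prof},
\[
\frac1h\dv\int_0^1Hv'\otimes v'\,d\zeta=\frac1{\hin}\dv\Big(\hin\int_0^1v^\sharp\otimes v^\sharp\,d\zeta\Big)+O(\varrho).
\]
By \eqref{Jp}, the main term on the right is $-\partial_t\big(\ep^2A^2J(t/\ep^2)\big)$. Also $\ep^2A^2J(t/\ep^2)=O(\varrho)$. Hence, with
\[
\tilde v=\bar v-\ep^2A^2J(t/\ep^2),
\]
the pair $(\eta,\tilde v)$ solves \eqref{SW2} up to source terms $O(\varrho)$.

Subtract the equations for $(h_0,u_0)$. For $r\ge3$, the differences $\theta=h-h_0$ and $w=\tilde v-u_0$ satisfy
\begin{align*}
\big|\partial_t\theta+\tilde v\cdot\nabla\theta+h_*\dv w\big|_r&\lesssim(1+t)^{-3}\big(|\theta|_r+|w|_{r+1}\big)+\varrho,\\
\partial_tw+g\nabla\theta-\dv\Sigma(w)+\tfrac\gamma{h_*}w&=f+O(\varrho),\qquad|f|_{r-1}\lesssim(1+t)^{-3}\big(|\theta|_r+|w|_r\big).
\end{align*}
Indeed both solutions are $O((1+t)^{-3})$ away from rest. For $e=h_*|w|_r^2+g|\theta|_r^2$ it follows that
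\[
e'+c|\nabla w|_r^2\lesssim(1+t)^{-3}e+\varrho\,e^{1/2}.
\]
By (A3), $e(0)\lesssim\mu^2$. Gronwall's lemma gives \eqref{R1}.

\medskip\noindent{\it Step 6: Closing the estimates.}
Estimate \eqref{R1} at level $r=3$ involves $\Gamma_{r'}$ for one absolute integer $r'$. We choose $k$ to be this integer. Then $|\theta|_3+|w|_3\lesssim\ep^\beta$, with a constant depending only on $K$ and the fixed parameters. The bounds \eqref{crude} hold at every level and do not involve $\Gamma$. Interpolating with them, we get
\[
|\theta|_r+|w|_r\le C(r,K)\,\ep^{\beta/2}\quad\text{for every }r.
\]
Use this bound and (A1) when $1+t\le\ep^{-\beta/12}$. For later times use \eqref{crude} with $m$ large. Writing $C_0$ for constants independent of $K$, we obtain
\begin{equation}\label{Gam}
\Gamma_r\le C_0(r)+C(r,K)\,\ep^{\beta/4}\quad\text{for every }r.
\end{equation}
So Steps 4 and 5 hold at every level, with constants that no longer involve $\Gamma$.

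Let $\ep\le\ep_0(K)$. Then \eqref{Gam} gives $\Gamma_k\le C_0$. Estimates \eqref{R2} and \eqref{R3}, with $\ep A\le B_0$, give $\ep\|u\|_3\le C_0$. By \eqref{crude} and \eqref{R1}, $H-h_0$ and $P$ are small in $\|\cdot\|_{\infty,3}$. So the coefficients in \eqref{inv} are bounded independently of $K$. Since $S=S^\sharp+\chi+Y$ and $\|u\|_{\infty,4}\le|\bar v|_4+C(K)\ep\omega$, we deduce
\[
b\le C_0\big((1+t)^{-3}+\|S^\sharp\|_{\infty,3}\big)+C(K)\,\ep\big(\omega+\|\partial_dY\|_3\big).
\]
We square this and integrate against $(1+t)/\lambda$, using
\[
1/\lambda\le\min\big\{(1+t)^2,\ \ep^2(1+t/\ep^2)^2\big\}.
\]
The first term contributes at most $C_0$. By \eqref{lay}, the second contributes at most $C_0\ep^2A^2\le C_0B_0^2$. In the same way $\int(1+t)\omega^2/\lambda\lesssim1$. By \eqref{fine}, the integral of $\|\partial_dY\|_3^2$ over a time interval of length $\ep^2$ is $\lesssim\ep^2\omega^2$. On such an interval $\omega$ and $(1+t)/\lambda$ vary by bounded factors. Hence $\int(1+t)\|\partial_dY\|_3^2/\lambda\lesssim1$, and
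\[
\int_0^{T_1}\frac{(1+t)b^2}\lambda\,dt\le C_0+C(K)\ep^2.
\]
We have proved the following proposition.

\begin{proposition}\label{boot}
There is $K_0$, depending only on $g,\gamma,\beta,B$, with the following property. For every $K$ there is $\ep_0(K)>0$ such that, if $\ep\le\ep_0(K)$ and a regular solution satisfies $\mathcal B\le K$ on $[0,T_1)$, then $\mathcal B\le K_0$ on $[0,T_1)$. Moreover \eqref{R1}--\eqref{R3}, \eqref{dec} and \eqref{fine} hold there for every $r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $K_0$ so that $\mathcal B(0)\le K_0$, and take $K=2K_0$. Proposition \ref{loc} gives a unique maximal regular solution, on an interval $[0,T_1)\subset[0,T)$. The function $\mathcal B$ is continuous, so Proposition \ref{boot} gives $\mathcal B\le K_0$ on the whole of $[0,T_1)$.

Suppose that $T_1<T$. By \eqref{lay} and \eqref{fine}, $S\in L^2(0,T_1;H^1_\zeta H^r_x)$ for every $r$. Then \eqref{inv} gives $u\in L^2(0,T_1;H^2_\zeta H^r_x)$. Proposition \ref{pres} and the equations give the remaining norms of a regular solution on $(0,T_1)$, and $H$ stays bounded below. So $(Z,u)$ has a limit at $T_1$ to which Proposition \ref{loc} applies. This contradicts maximality, and $T_1=T$. The estimates are those of Proposition \ref{boot}, and the decay is \eqref{dec}.
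\end{proof}

\section{Conclusion}

On the torus, the viscous shallow-water system describes the thin layer for as long as its solution is smooth and free of vacuum, whatever the size of that solution. A vertical shear of size $A\le C/\ep$ relaxes on the time scale $\ep^2$. Up to an error $O(\ep^2A)$, its only lasting effect on the depth and the mean velocity is the shift $-\ep^2A^2J(0)$ of the initial velocity.

For large mean flows with $n=2$, or with $\gamma>0$, our global result is conditional. It requires a bounded shallow-water solution without vacuum, and we do not prove that all data give one. We have not treated the whole space, where the decay of Step 3 fails at low frequencies, nor shears much larger than $1/\ep$. Our constants also depend on the Reynolds number, so the joint shallow and inviscid limit is not covered.

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, {\it Comm. Pure Appl. Math.} 17 (1964).
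\bibitem{Be1} J.T. Beale, The initial value problem for the Navier-Stokes equations with a free surface, {\it Comm. Pure Appl. Math.} 34 (1981).
\bibitem{Be2} J.T. Beale, Large-time regularity of viscous surface waves, {\it Arch. Rational Mech. Anal.} 84 (1984).
\bibitem{BD} R. Bianchini, V. Duch\^ene, On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity, {\it Comm. Partial Differential Equations} 49 (2024).
\bibitem{BrDe} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, {\it Comm. Math. Phys.} 238 (2003).
\bibitem{BN1} D. Bresch, P. Noble, Mathematical justification of a shallow water model, {\it Methods Appl. Anal.} 14 (2007).
\bibitem{BN2} D. Bresch, P. Noble, Mathematical derivation of viscous shallow-water equations with zero surface tension, {\it Indiana Univ. Math. J.} 60 (2011); arXiv:1002.2621.
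\bibitem{CDNP} P. Constantin, T.D. Drivas, H.Q. Nguyen, F. Pasqualotto, Compressible fluids and active potentials, arXiv:1803.04492.
\bibitem{Fr} T. Fradin, Free-surface Euler equations with density variations, and shallow-water limit, arXiv:2507.06889.
\bibitem{GP} J.-F. Gerbeau, B. Perthame, Derivation of viscous Saint-Venant system for laminar shallow water; numerical validation, {\it Discrete Contin. Dyn. Syst. Ser. B} 1 (2001).
\bibitem{Gui} G. Gui, Lagrangian approach to global well-posedness of the viscous surface wave equations without surface tension, arXiv:1911.06506.
\bibitem{GT} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, {\it Arch. Ration. Mech. Anal.} 207 (2013).
\bibitem{Ha} B. Haspot, Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D, arXiv:1411.5503.
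\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier-Stokes equations, arXiv:1202.0657.
\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, {\it J. Math. Kyoto Univ.} 20 (1980).
\bibitem{ODB} A. Oron, S.H. Davis, S.G. Bankoff, Long-scale evolution of thin liquid films, {\it Rev. Mod. Phys.} 69 (1997).
\bibitem{RS} G. Raugel, G.R. Sell, Navier-Stokes equations on thin 3D domains I, {\it J. Amer. Math. Soc.} 6 (1993).
\bibitem{So} V.A. Solonnikov, Solvability of a problem on the motion of a viscous incompressible fluid bounded by a free surface, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 41 (1977).
\bibitem{SS} V.A. Solonnikov, V.E. \v S\v cadilov, On a boundary value problem for a stationary system of Navier-Stokes equations, {\it Proc. Steklov Inst. Math.} 125 (1973).
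\bibitem{ST} N. Stevenson, I. Tice, Gravity driven traveling bore wave solutions to the free boundary incompressible Navier-Stokes equations, arXiv:2505.24562.
\bibitem{UI} H. Ueno, T. Iguchi, A mathematical justification of a thin film approximation for the flow down an inclined plane, arXiv:1506.08489.
\bibitem{Wu} L. Wu, Wellposedness and decaying property of viscous surface wave, arXiv:1212.1898.
\end{thebibliography}
\end{document}
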